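\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hm}{H^{-1}_tL^2_x}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{Int}

\title{A short proof of unique continuation for Schr\"odinger operators
with partially Gevrey coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the unique continuation theorem of Filippas, Laurent
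and L\'eautaud for Schr\"odinger operators with a time independent Lipschitz
metric and lower order coefficients of Gevrey class $2$ in time, bounded in
space. The local and global statements are obtained under the original
assumptions, also for $L^2$ solutions. The two ingredients are $(i)$ the
classical elliptic Carleman estimate, used at each time frequency $\xi$, and
$(ii)$ the fixed weight $e^{-\eps|\xi|^{1/2}}$, for which multiplication by a
Gevrey $2$ function is a bounded operation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background and results}

Let $I\subset\R$ be an open interval, $V\subset\R^d$ an open set and
$\Omega=I\times V$. The subject of this note is \emph{unique continuation} for
\begin{equation}\label{e:P}
P_{b,q}=i\partial_t+L+b(t,x)\cdot\nabla+q(t,x),\qquad
L=\sum_{j,k=1}^d\partial_{x_j}g^{jk}(x)\partial_{x_k}.
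\end{equation}
Throughout, $g=(g^{jk})$ is real, symmetric and positive definite, $b$ and $q$
are complex valued, and $\nabla$ and $\dv$ act on $x$ only. The local problem is
to decide whether a solution of $P_{b,q}u=0$ which vanishes on one side of a
hypersurface $\{\Psi=0\}$ must vanish near a given point $(t_0,x_0)$ of it. The
hypersurface is \emph{non-characteristic} at this point when
\begin{equation}\label{e:nonchar}
\Psi(t_0,x_0)=0,\qquad
g(x_0)\nabla\Psi(t_0,x_0)\cdot\nabla\Psi(t_0,x_0)\neq0 .
\end{equation}
The global problem asks whether a solution vanishing on $I\times\omega$, with
$\omega$ a small open set, vanishes everywhere. It is dual to approximate
controllability.

The answer depends on how the coefficients vary in time. Without special
regularity in $t$, uniqueness holds under an anisotropic pseudoconvexity
condition on the hypersurface, see Lascar and Zuily~\cite{LZ} and
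Isakov~\cite{Isakov}. Condition~\eqref{e:nonchar} alone is insufficient when
$d\geq2$, even for $C^\infty$ potentials~\cite{LZ}. For time independent
coefficients, a global result goes back to Masuda~\cite{Masuda}. For smooth
coefficients analytic in time, \eqref{e:nonchar} suffices by the theory of
Tataru, Robbiano--Zuily and H\"ormander~\cite{T95,RZ,H97,T99}, which grew out of
Robbiano's work~\cite{Robbiano} on waves. Filippas, Laurent and
L\'eautaud~\cite{FLL} showed that analyticity can be weakened to Gevrey
regularity of order $2$.

\begin{definition}
Let $\mathcal X$ be a Banach space. A function $a\in C^\infty(I;\mathcal X)$
belongs to $\G^2(I;\mathcal X)$ if for each compact $J\subset I$ there are
$C,R>0$ such that $\|\partial_t^na(t)\|_{\mathcal X}\leq CR^n n!^2$ for all
$t\in J$ and $n\in\N$. We write $a\in\G^2(I;L^\infty_\loc(V))$ if
$a\in\G^2(I;L^\infty(K))$ for each compact $K\subset V$.
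\end{definition}

The next three statements are Theorems 1.2, 1.3 and 1.5 of~\cite{FLL}, in the
numbering of the arXiv preprint. Our purpose is to prove them by a more
elementary method.

\begin{theorem}[Local unique continuation]\label{t:local}
Let $g^{jk}\in W^{1,\infty}(V)$ be uniformly elliptic and let
$b^j,q\in\G^2(I;L^\infty(V))$. Let $\Psi\in C^1(\Omega;\R)$
satisfy~\eqref{e:nonchar} at $(t_0,x_0)\in\Omega$. Then $(t_0,x_0)$ has a
neighborhood $W$ such that every $u\in L^2(I;H^1(V))$ with $P_{b,q}u=0$ in
$\Omega$ and $u=0$ in $\{\Psi>0\}$ vanishes in $W$.
\end{theorem}

\begin{theorem}[$L^2$ solutions]\label{t:L2}
If moreover $\dv b\in L^\infty(\Omega)$, then Theorem~\ref{t:local} holds for
solutions $u\in L^2(\Omega)$.
\end{theorem}

\begin{theorem}[Global unique continuation]\label{t:global}
Let $\M$ be a connected smooth manifold, possibly with boundary, and $g$ a
locally Lipschitz Riemannian metric on $\Int\M$. Let $I=(0,T)$, and assume that
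$q$ and the components of the vector field $b$ belong to
$\G^2(I;L^\infty_\loc(\Int\M))$. Suppose that
\[
i\partial_tu+\Delta_gu+\langle b,\nabla_gu\rangle_g+qu=0
\quad\text{in } I\times\Int\M,
\]
and that $u=0$ in $I\times\omega$ for a nonempty open set $\omega\subset\M$.
Then $u=0$ in each of the following cases:
\begin{enumerate}
\item $u\in L^2_\loc(I;H^1_\loc(\Int\M))$;
\item $u\in L^2_\loc(I\times\Int\M)$ and
$\dv_gb\in L^\infty_\loc(I\times\Int\M)$.
\end{enumerate}
\end{theorem}

All three will be read off from one statement about supports. Let
$\Hm=H^{-1}(\R;L^2(\R^d))$ be the space of sums $f_0+\partial_tf_1$ with
$f_0,f_1\in L^2(\R^{1+d})$. A coefficient $a\in C^\infty(I;L^\infty_\loc(V))$
acts locally on this space by the usual rule
$a\,\partial_tf_1=\partial_t(af_1)-(\partial_ta)f_1$.

\begin{theorem}[The support is a union of time slices]\label{t:slices}
Assume that $V$ is connected and that
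\begin{equation}\label{e:hyp}
g^{jk}\in W^{1,\infty}_\loc(V),\qquad b^j,q\in\G^2(I;L^\infty_\loc(V)).
\end{equation}
Let $u\in L^2_\loc(\Omega)$, with $\nabla u$ locally in $\Hm$, solve
$P_{b,q}u=0$. Then for each $t\in I$ the set
$\Sigma_t=\{x\in V:(t,x)\in\supp u\}$ is either empty or equal to $V$.
\end{theorem}

The space $\Hm$ is there only to cover $L^2$ solutions. A reader interested in
Theorem~\ref{t:local} can replace it everywhere by $L^2(\R^{1+d})$.

\subsection{Remarks}

\subsubsection{On the equation for $L^2$ solutions}\label{s:weak}
Let $\varphi(x)>0$ be a locally Lipschitz density such that
$\dv(\varphi b)\in L^\infty_\loc(\Omega)$. For $u\in L^2_\loc(\Omega)$, the
equation $i\partial_tu+\varphi^{-1}\dv(\varphi g\nabla u)+b\cdot\nabla u+qu=0$
is understood by transposition, that is, as
\begin{equation}\label{e:weak}
i\partial_t(\varphi u)+\dv(\varphi g\nabla u)+\dv(\varphi bu)
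+\big(\varphi q-\dv(\varphi b)\big)u=0\quad\text{in }\mathcal D'(\Omega).
\end{equation}
The second term acts on a test function $h$ as $\int u\dv(\varphi g\nabla h)$.
Theorem~\ref{t:L2} concerns $\varphi=1$. In a chart, Theorem~\ref{t:global}
concerns the Riemannian density $\varphi=\det(g^{jk})^{-1/2}$.

\subsubsection{On the scope of this note}
The contribution here is the proof. For $L^2_tH^1_x$ solutions,
Theorem~\ref{t:slices} is essentially a rewording of Theorem~\ref{t:global}. We
do not revisit the applications to control, the further variants or the plate
operator discussed in~\cite{FLL}, and we make no claim about the optimality of
the index $2$. No result of~\cite{FLL} is used. Apart from basic Fourier and
functional analysis, we rely only on interior $H^2$ regularity
(Lemma~\ref{l:H2}).

\subsection{Idea of the proof and plan of the paper}

The proof in~\cite{FLL}, outlined in~\cite{FLLsem}, is the only earlier one that
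we know of. It follows Tataru's scheme~\cite{T95} of a Carleman estimate
containing a Fourier multiplier in time and an exponentially small remainder.
The multiplier is $e^{-\mu|D_t|^2/2\tau^3}$, where $\tau$ is the Carleman
parameter. It is chosen so as to retain the time frequencies
$|\xi|\lesssim\tau^2$, at which the operator can be handled as an elliptic one.
The main difficulty is then to conjugate a Gevrey coefficient by this Gaussian,
which is done with almost analytic extensions, pseudodifferential operators and
deformations of contours.

We keep Tataru's scheme and the threshold $|\xi|\sim\tau^2$ found
in~\cite{FLL}, and make two changes.

The first is to use the multiplier $e^{-\eps|D_t|^{1/2}}$, which does not depend
on $\tau$. Beyond the threshold it is already $O(e^{-c\tau})$, which is all the
decay that is required. Since the square root is subadditive, Gevrey $2$
coefficients are bounded in the associated norm, so nothing has to be
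conjugated. This is where the index $2$ enters: a Gevrey index $\sigma>2$ would
give only $O(e^{-c\tau^{2/\sigma}})$.

The second is to take a Carleman weight depending on $x$ alone. It commutes with
the multiplier, and the estimate reduces to an elliptic one for each fixed
$\xi$. To localize in time, we multiply the solution by
$e^{-\tau^{5/4}(t-s)^2}$. Any exponent in $(1,\frac32)$ would do in place of
$\frac54$. Because it exceeds $1$, the errors from a time cutoff are negligible.
Because it is below $\frac32$, the potential created in the equation is absorbed
by the Carleman estimate. Finally, this Gaussian is an approximate identity up
to normalization, so the single frequency $\xi=0$ recovers the solution. This
replaces the complex analytic lemma of~\cite{H97} which ends the proof
in~\cite{FLL}.

Taken separately, these tools are classical. Subadditive Fourier weights come
from the theory of ultradistributions of Beurling and Bj\"orck~\cite{Bjorck}.
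Gaussian transforms in time were combined with elliptic estimates by
Robbiano~\cite{Robbiano}. Propagation of zeros along time slices is the usual
formulation for parabolic equations~\cite{SS}. The computation in
Section~\ref{s:carleman} is that of Fursikov and Imanuvilov~\cite{FI}, in the
form given for Lipschitz metrics in~\cite[Appendix~A]{LL} and used
in~\cite{FLL}. The idea of treating $L^2$ solutions by trading a time derivative
for a space derivative is taken from~\cite{FLL}.

Section~\ref{s:carleman} contains the elliptic estimate and
Section~\ref{s:gevrey} the bound for Gevrey coefficients. They are combined in
Section~\ref{s:uc}, where the theorems are proved. Two standard facts are
recalled in Appendix~\ref{s:tools}. From now on~\eqref{e:hyp} is assumed,
$\|\cdot\|$ is the norm of $L^2(\R^d)$, and compactly supported functions are
extended by zero.

\section{The elliptic Carleman estimate}\label{s:carleman}

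We need the usual estimate for $L$, keeping track of a real spectral parameter.

\begin{proposition}\label{p:elliptic}
Let $K\subset V$ be compact and let $\psi\in C^\infty(V;\R)$ satisfy
$\nabla\psi\neq0$ on $K$. Fix $\lambda>0$ large enough, and let $\phi$ differ
from $e^{\lambda\psi}$ by a constant. Then there are $C_0,\tau_0>0$ such that
\begin{equation}\label{e:elliptic}
\tau^{3/2}\|e^{\tau\phi}f\|+\tau^{1/2}\|e^{\tau\phi}\nabla f\|
\leq C_0\|e^{\tau\phi}(L-\xi)f\|+C_0\tau^{1/2}|\xi|^{1/2}\|e^{\tau\phi}f\|
\end{equation}
for all $\tau\geq\tau_0$, all $\xi\in\R$ and all $f\in H^1(\R^d)$ supported in
$K$ with $Lf\in L^2$.
\end{proposition}

\begin{proof}
We may assume that $\phi=e^{\lambda\psi}$ and, since $L-\xi$ has real
coefficients, that $f$ is real. By Lemma~\ref{l:H2}, $v=e^{\tau\phi}f$ belongs
to $H^2$, which justifies the integrations by parts below. Set
\[
Y=g\nabla\psi,\quad p=Y\cdot\nabla\psi,\quad X=g\nabla\phi=\lambda\phi Y,\quad
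m=X\cdot\nabla\phi=\lambda^2\phi^2p,\quad h=2\lambda^2\phi p .
\]
All of these are locally Lipschitz, and $\min_Kp>0$. We have
\begin{equation}\label{e:split}
e^{\tau\phi}(L-\xi)f=Sv+\tau Mv+\tau(h-\dv X)v,
\end{equation}
where $Sv=Lv+(\tau^2m-\xi)v$ and $Mv=-2X\cdot\nabla v-hv$.

We sum over repeated indices and write $\partial_j=\partial_{x_j}$. Integrating
by parts and using
$2g^{jk}\partial_jv\,\partial_l\partial_kv
=g^{jk}\partial_l(\partial_jv\,\partial_kv)$, we find
\begin{align*}
\int Lv\,Mv&=\int g\nabla v\cdot\nabla(2X\cdot\nabla v+hv)
=\int\mathcal B(\nabla v)+\int v\,g\nabla v\cdot\nabla h,\\
\int(\tau^2m-\xi)v\,Mv&=\tau^2\int\mathcal E\,v^2+\xi\int(h-\dv X)v^2,
\end{align*}
with
\[
\mathcal B(\eta)=2g^{jk}(\partial_kX^l)\eta_j\eta_l
+\big(hg^{jk}-\dv(g^{jk}X)\big)\eta_j\eta_k,\qquad
\mathcal E=\dv(mX)-hm .
\]
As $\lambda\to\infty$ we have, uniformly almost everywhere on $K$,
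\begin{gather*}
\partial_kX^l=\lambda^2\phi\,(\partial_k\psi)Y^l+O(\lambda\phi),\qquad
\dv(g^{jk}X)=\lambda^2\phi\,p\,g^{jk}+O(\lambda\phi),\\
\dv(mX)=3\lambda^4\phi^3p^2+O(\lambda^3\phi^3).
\end{gather*}
Consequently
\[
\mathcal B(\eta)=\lambda^2\phi\big(2(Y\cdot\eta)^2+p\,g\eta\cdot\eta
+O(\lambda^{-1})|\eta|^2\big),\qquad
\mathcal E=\lambda^4\phi^3\big(p^2+O(\lambda^{-1})\big).
\]
Fix $\lambda$ so large that $\mathcal B(\eta)\geq c|\eta|^2$ and
$\mathcal E\geq c$ almost everywhere on $K$, for some $c>0$. Then
\[
c\big(\tau^2\|v\|^2+\|\nabla v\|^2\big)
\leq\int Sv\,Mv+C\|v\|\,\|\nabla v\|+C|\xi|\,\|v\|^2 .
\]
On the other hand, by~\eqref{e:split},
\[
4\tau\int Sv\,Mv\leq\|Sv+\tau Mv\|^2
\leq2\|e^{\tau\phi}(L-\xi)f\|^2+C\tau^2\|v\|^2 .
\]
For $\tau$ large, independently of $\xi$, these two inequalities give
\[
\tau^3\|v\|^2+\tau\|\nabla v\|^2
\leq C\|e^{\tau\phi}(L-\xi)f\|^2+C\tau|\xi|\,\|v\|^2 .
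\]
Since $e^{\tau\phi}\nabla f=\nabla v-\tau v\nabla\phi$, this
proves~\eqref{e:elliptic}.
\end{proof}

\section{Multiplication by a partially Gevrey function}\label{s:gevrey}

Let $f\in\Hm$ have compact support. Its Fourier transform in time,
$\hat f(\xi)=\int e^{-it\xi}f(t,\cdot)\,dt$, is a continuous function of $\xi$
with values in $L^2(\R^d)$, and $\|\hat f(\xi)\|=O(1+|\xi|)$. Hence the norm
\begin{equation}\label{e:N}
N_\eps(f)=\sup_{\xi\in\R}\,e^{-\eps|\xi|^{1/2}}\|\hat f(\xi)\|
\end{equation}
is finite for every $\eps>0$. If $f\in L^2$ is supported in $J\times\R^d$, with
$J$ a compact interval, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:trivial}
\|\hat f(\xi)\|\leq|J|^{1/2}\|f\|_{L^2(\R^{1+d})}\quad\text{for all }\xi\in\R .
\end{equation}

\begin{lemma}\label{l:mult}
Let $J\subset I$ be a compact interval, $K\subset V$ a compact set and
$a\in\G^2(I;L^\infty(K))$. For every sufficiently small $\eps>0$ there is $C>0$
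such that
\[
N_\eps(af)\leq CN_\eps(f)\quad\text{for all $f\in\Hm$ supported in $J\times K$.}
\]
\end{lemma}

\begin{proof}
Multiplying $a$ by a Gevrey $2$ cutoff equal to $1$ near $J$
(Lemma~\ref{l:cutoff}), we may assume that $a$ has compact support in $t$. Put
$\alpha(\xi)=\|\hat a(\xi)\|_{L^\infty(K)}$. Integration by parts gives
$|\xi|^n\alpha(\xi)\leq CR^nn!^2$ for all $n$, that is,
\[
\alpha(\xi)^{1/2}\,\frac1{n!}\Big(\frac{|\xi|}{4R}\Big)^{n/2}\leq C^{1/2}2^{-n}.
\]
Summing over $n$ and squaring, we get
$\alpha(\xi)\leq4Ce^{-(|\xi|/R)^{1/2}}$. Now
$\widehat{af}=\frac1{2\pi}\hat a*\hat f$ and
$|\xi-\eta|^{1/2}\leq|\xi|^{1/2}+|\eta|^{1/2}$, so that
\[
e^{-\eps|\xi|^{1/2}}\|\widehat{af}(\xi)\|
\leq\int\alpha(\eta)\,e^{-\eps|\xi|^{1/2}}\|\hat f(\xi-\eta)\|\,d\eta
\leq N_\eps(f)\int\alpha(\eta)\,e^{\eps|\eta|^{1/2}}d\eta .
\]
The last integral is finite when $\eps<R^{-1/2}$.
\end{proof}

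\section{The unique continuation theorems}\label{s:uc}

In Sections~\ref{s:lot} and~\ref{s:apply} we write $P=P_{b,q}$.

\subsection{Including the lower order terms}\label{s:lot}

\begin{theorem}[Carleman estimate for $P$]\label{t:carleman}
Let $K$ and $\phi$ be as in Proposition~\ref{p:elliptic} and let $J\subset I$ be
a compact interval. For every sufficiently small $\eps>0$ there are
$\kappa,C,\tau_1>0$ such that
\begin{equation}\label{e:carleman}
\tau^{3/2}N_\eps(e^{\tau\phi}v)\leq CN_\eps(e^{\tau\phi}Pv)
+Ce^{-\kappa\tau}\|e^{\tau\phi}v\|_{L^2(\R^{1+d})}
\end{equation}
for all $\tau\geq\tau_1$ and all $v\in L^2(\R^{1+d})$ supported in $J\times K$
with $\nabla v,Pv\in\Hm$.
\end{theorem}

\begin{proof}
Take $\eps$ so small that Lemma~\ref{l:mult} applies to $b^1,\dots,b^d$ and $q$.
Set $f=(i\partial_t+L)v=Pv-b\cdot\nabla v-qv\in\Hm$. For each $\xi\in\R$, the
function $\hat v(\xi)\in H^1(\R^d)$ is supported in $K$ and satisfies
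$(L-\xi)\hat v(\xi)=\hat f(\xi)\in L^2$. Define the bounded function
\[
E(\xi)=e^{-\eps|\xi|^{1/2}}\Big(\tau^{3/2}\|e^{\tau\phi}\hat v(\xi)\|
+\tau^{1/2}\|e^{\tau\phi}\nabla\hat v(\xi)\|\Big).
\]
As $\phi$ does not depend on $t$, estimate~\eqref{e:elliptic} gives
\[
E(\xi)\leq C_0N_\eps(e^{\tau\phi}f)
+C_0\tau^{1/2}|\xi|^{1/2}e^{-\eps|\xi|^{1/2}}\|e^{\tau\phi}\hat v(\xi)\| .
\]
If $|\xi|^{1/2}\leq\tau/(2C_0)$, the last term is at most $E(\xi)/2$. Otherwise,
with $\kappa=\eps/(4C_0)$,
\[
\tau^{1/2}|\xi|^{1/2}e^{-\eps|\xi|^{1/2}}
\leq C|\xi|^{3/4}e^{-\frac\eps2|\xi|^{1/2}}e^{-\kappa\tau}
\leq Ce^{-\kappa\tau}.
\]
Using~\eqref{e:trivial} in this second case, we obtain
\[
\sup E\leq2C_0N_\eps(e^{\tau\phi}f)
+Ce^{-\kappa\tau}\|e^{\tau\phi}v\|_{L^2(\R^{1+d})} .
\]
Lemma~\ref{l:mult}, applied to $e^{\tau\phi}\partial_{x_j}v$ and to
$e^{\tau\phi}v$, shows that for $\tau\geq1$,
\[
N_\eps(e^{\tau\phi}f)\leq N_\eps(e^{\tau\phi}Pv)+C\tau^{-1/2}\sup E .
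\]
For large $\tau$ the last term is absorbed, and~\eqref{e:carleman} follows.
\end{proof}

\subsection{Applying the Carleman estimate: proof of
Theorems~\ref{t:slices} and~\ref{t:local}}\label{s:apply}

\begin{proof}[Proof of Theorem~\ref{t:slices}]
After a translation in time, we consider the slice $\Sigma=\Sigma_0$, a
relatively closed subset of $V$. It suffices to prove that
\begin{equation}\label{e:claim}
\text{if $\overline B(x_1,R)\subset V$ and $x_1\notin\Sigma$, then
$B(x_1,R)\cap\Sigma=\emptyset$.}
\end{equation}
Indeed, \eqref{e:claim} shows that the open set $V\setminus\Sigma$ is also
closed in the connected set $V$. Assume that~\eqref{e:claim} fails, say with
$x_1=0$. Let $x_0$ be a point of $\Sigma\cap B(0,R)$ closest to the origin, and
set $\rho=|x_0|\in(0,R)$.

\medskip
\noindent\emph{Step 1: the weight and the cutoffs.}
Fix a compact interval $J\subset I$ with $0$ in its interior. We use
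Theorem~\ref{t:carleman} with $\psi=-|x|^2$ and
\[
K=\{\rho/2\leq|x|\leq R\},\qquad
\phi(x)=e^{-\lambda|x|^2}-e^{-\lambda\rho^2},
\]
taking $\eps$ so small that Lemma~\ref{l:mult} also applies to $a(t,x)=t$. This
fixes $\kappa$. The weight $\phi$ is a strictly decreasing function of $|x|$,
and it vanishes at $|x|=\rho$.

Let $\chi\in C_c^\infty(B(0,R))$ equal $1$ near $\overline B(0,\rho)$. Choose
first $\delta\in(0,\kappa/3)$ and then $r\in(\rho/2,\rho)$ such that
\begin{equation}\label{e:delta}
\phi\leq-2\delta\ \text{ on }\supp\nabla\chi,\qquad
\phi\leq\delta\ \text{ on }\{|x|\geq r\}.
\end{equation}
The compact set $\{0\}\times\overline B(0,r)$ does not meet $\supp u$. Hence,
for some $T>0$ with $[-3T,3T]\subset J$, neither does
$[-3T,3T]\times\overline B(0,r)$. Let $\theta\in C_c^\infty((-3T,3T))$ equal $1$
on $[-2T,2T]$, and set $w=\theta(t)\chi(x)u$. Then $w$ is supported in
$J\times K$, and $\phi\leq\delta$ on its support. Moreover $Pw=f_1+f_2$, where
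\[
f_1=i\theta'\chi u,\qquad
f_2=\theta\big(2g\nabla\chi\cdot\nabla u+(L\chi+b\cdot\nabla\chi)u\big).
\]
The function $f_1\in L^2$ is supported in $\{|t|\geq2T,\ \phi\leq\delta\}$, and
$f_2\in\Hm$ is supported in $\{\phi\leq-2\delta\}$.

\medskip
\noindent\emph{Step 2: the Gaussian window.}
For $|s|\leq T$ and $\tau\geq1$, let $G(t)=e^{-\tau^{5/4}(t-s)^2}$ and $v=Gw$.
Then
\[
Pv=Gf_1+Gf_2-2i\tau^{5/4}(t-s)v .
\]
We bound the right-hand side of~\eqref{e:carleman}, with constants independent
of $s$ and $\tau$. On $\supp f_1$ we have $|t-s|\geq T$, so~\eqref{e:trivial}
gives
\[
N_\eps(e^{\tau\phi}Gf_1)\leq Ce^{\delta\tau-T^2\tau^{5/4}}
\leq Ce^{-2\delta\tau}.
\]
Next,
$\|\widehat{Gf_2}(\xi)\|\leq C\|e^{-it\xi}G\|_{H^1(\R)}\|f_2\|_{\Hm}
\leq C\tau(1+|\xi|)$. In view of the support of $f_2$, this gives
\[
N_\eps(e^{\tau\phi}Gf_2)\leq C\tau e^{-2\delta\tau}.
\]
Finally, by Lemma~\ref{l:mult} and the choice $3\delta<\kappa$,
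\[
N_\eps\big((t-s)e^{\tau\phi}v\big)\leq CN_\eps(e^{\tau\phi}v),\qquad
e^{-\kappa\tau}\|e^{\tau\phi}v\|_{L^2(\R^{1+d})}
\leq Ce^{(\delta-\kappa)\tau}\leq Ce^{-2\delta\tau}.
\]
Thus~\eqref{e:carleman} yields
\[
\tau^{3/2}N_\eps(e^{\tau\phi}v)
\leq C\tau^{5/4}N_\eps(e^{\tau\phi}v)+C\tau e^{-2\delta\tau},
\]
and therefore, for $\tau$ large and all $|s|\leq T$,
\begin{equation}\label{e:small}
\|e^{\tau\phi}\hat v(0)\|\leq N_\eps(e^{\tau\phi}v)\leq Ce^{-2\delta\tau}.
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.}
The functions $\gamma_\tau(t)=\pi^{-1/2}\tau^{5/8}e^{-\tau^{5/4}t^2}$ form an
approximate identity, so the convolutions in time $\gamma_\tau*w$ converge to
$w$ in $L^2(\R^{1+d})$. Also
$(\gamma_\tau*w)(s)=\pi^{-1/2}\tau^{5/8}\hat v(0)$. On the neighborhood
$U=\{\phi>-\delta\}$ of $x_0$, estimate~\eqref{e:small} gives
\[
\sup_{|s|\leq T}\|(\gamma_\tau*w)(s)\|_{L^2(U)}
\leq C\tau^{5/8}e^{-\delta\tau}\longrightarrow0
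\quad\text{as }\tau\to\infty .
\]
Hence $w=0$ in $(-T,T)\times U$. Since $w=u$ near $(0,x_0)$, this contradicts
$x_0\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Let $B\subset V$ be an open ball centered at $x_0$. By~\eqref{e:nonchar}, there
is $x_1\in B$ with $\Psi(t_0,x_1)>0$. Choose an open interval $I'\subset I$
containing $t_0$ on which $\Psi(\cdot,x_1)>0$, and set $W=I'\times B$. This set
does not depend on $u$. If $u$ vanishes in the open set $\{\Psi>0\}$, then
$(t,x_1)\notin\supp u$ for all $t\in I'$. Theorem~\ref{t:slices}, applied in
$I'\times B$, shows that $u=0$ in $W$.
\end{proof}

\subsection{Solutions in $L^2$ and the global result: proof of
Theorems~\ref{t:L2} and~\ref{t:global}}

It remains to check that $L^2$ solutions fall under Theorem~\ref{t:slices}. We
write $H^{-1}_tH^k_x=H^{-1}(\R;H^k(\R^d))$.

\begin{lemma}\label{l:reg}
Let $\varphi$ be as in Section~\ref{s:weak} and let $u\in L^2_\loc(\Omega)$
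solve~\eqref{e:weak}. Then $\nabla u$ is locally in $\Hm$, and
$P_{\tilde b,q}u=0$ with $\tilde b=b+\varphi^{-1}g\nabla\varphi$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\Omega)$. Choose a Lipschitz, symmetric, positive
definite matrix $A(x)$ on $\R^d$, equal to $\varphi g$ near the projection of
$\supp\zeta$ and to the identity outside a compact set. Put
$L_A=\dv(A\nabla\,\cdot\,)$. By the Lax--Milgram theorem, $1-L_A$ is an
isomorphism from $H^1$ onto $H^{-1}$. If $(1-L_A)f\in L^2$ with $f\in H^1$, then
$f\in H^2_\loc$ by Lemma~\ref{l:H2}, hence $\Delta f\in L^2(\R^d)$ and
$f\in H^2$. So $1-L_A$ maps $H^2$ onto $L^2$ and, by transposition, it is
injective on $L^2$.

We have
\[
L_A(\zeta u)=\zeta\dv(\varphi g\nabla u)+2\dv(uA\nabla\zeta)-uL_A\zeta ,
\]
so~\eqref{e:weak} implies that $(1-L_A)(\zeta u)\in H^{-1}_tH^{-1}_x$. The
operator $1-L_A$ acts on $x$ only. Thus there is $z\in H^{-1}_tH^1_x$ with
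$(1-L_A)z=(1-L_A)(\zeta u)$, and $z=\zeta u$ by injectivity. This proves the
first assertion.

For smooth $u$, the left-hand side of~\eqref{e:weak} equals
$\varphi P_{\tilde b,q}u$. By mollification, this identity extends to functions
which are locally in $L^2\cap H^{-1}_tH^1_x$. Here we use that
$P_{\tilde b,q}$ is locally continuous from this space to $H^{-1}_tH^{-1}_x$, on
which multiplication by a Lipschitz function of $x$ is bounded. Multiplying by
$1/\varphi$, we get $P_{\tilde b,q}u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:L2}]
By Lemma~\ref{l:reg} with $\varphi=1$, Theorem~\ref{t:slices} applies to $u$.
The proof of Theorem~\ref{t:local} then goes through unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
In a connected chart of $\Int\M$, let $\varphi$ be the Riemannian density and
$\tilde b=b+\varphi^{-1}g\nabla\varphi$. This vector field
satisfies~\eqref{e:hyp}, because $\tilde b-b$ is locally bounded and independent
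of time. The function $u$ solves $P_{\tilde b,q}u=0$ and has the regularity
required in Theorem~\ref{t:slices}. In the first case this follows from the
Leibniz rule, and in the second from Lemma~\ref{l:reg}.

Fix $t\in I$. Each connected chart is therefore either contained in the slice
$\{x:(t,x)\in\supp u\}$ or disjoint from it. So the slice is open and closed in
the connected manifold $\Int\M$. It does not meet the nonempty set
$\omega\cap\Int\M$, and hence it is empty.
\end{proof}

\appendix
\section{Standard tools}\label{s:tools}

\begin{lemma}[Gevrey cutoffs]\label{l:cutoff}
For each compact interval $J\subset I$ there is
$\zeta\in\G^2(I;\R)\cap C_c^\infty(I)$ equal to $1$ near $J$. If
$a\in\G^2(I;\mathcal X)$, then $\zeta a\in\G^2(I;\mathcal X)$.
\end{lemma}

\begin{proof}
Products of Gevrey $2$ functions are Gevrey $2$, by the Leibniz formula and the
inequality $\binom nk k!^2(n-k)!^2\leq n!^2$. Let $F(t)=e^{-1/t}$ for $t>0$ and
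$F(t)=0$ otherwise. Cauchy's inequality on the circle $|z-t|=t/2$ gives
$|F^{(n)}(t)|\leq n!\,(2/t)^ne^{-2/(3t)}\leq3^nn!^2$ for $t>0$, so
$F\in\G^2(\R;\R)$. For small $r>0$, normalize $F(r+t)F(r-t)$ to have integral
$1$, and convolve it with the indicator function of $J+[-2r,2r]$.
\end{proof}

The following is contained in~\cite[Theorem~8.8]{GT}.

\begin{lemma}[Interior regularity]\label{l:H2}
Let $A$ be a real, symmetric, positive definite and locally Lipschitz matrix on
an open set $U\subset\R^d$. If $f\in H^1_\loc(U)$ and
$\dv(A\nabla f)\in L^2_\loc(U)$, then $f\in H^2_\loc(U)$.
\end{lemma}

\end{document}
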